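# Wireless Cooperation with Unknown Channels: Saturation of Network MIMO and Capacity Scaling of Ad Hoc Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study large wireless networks with distance-dependent pathloss and Rayleigh block fading of coherence length $T$, in which no terminal is given the fading coefficients. Lozano, Heath and Andrews showed that the spectral efficiency of network MIMO saturates at high power for restricted classes of signals. We prove that the capacity itself saturates, even with full cooperation, noiseless feedback and channel reciprocity. For a $d$-dimensional network with pathloss exponent $\alpha>d$, $M$ antennas per site and power $P$, the large-system capacity per antenna equals $\min\{\log(1+P),(\alpha/d-1)\log^+(T/M)\}$, up to an additive constant independent of $P$, $T$ and $M$. The method also gives the capacity scaling of planar ad hoc networks of $n$ nodes in the interference-limited regime. For $T=n^\beta$ and polynomially bounded power, the throughput exponent is $(1+\min\{\beta,1\})/2$. For fixed $T\ge2$ and independent fading in the two directions, the capacity is $\Theta(\sqrt n)$, even at powers as large as $e^{\sqrt n}$. Linear scaling therefore requires a coherence length essentially as large as the number of nodes.

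## I. INTRODUCTION

Cooperation can turn interference into useful signal. When the channel is known, jointly operated base stations form one large antenna array, and the spectral efficiency per antenna grows as $\log P$ [1], [2]. When it is unknown, each receiver has only $T$ observations per fading block from which to learn the coefficients of all the transmitters it hears. This paper determines how much of the gain from cooperation survives in two standard settings.

The first is network MIMO. Lozano, Heath and Andrews [3] found that the spectral efficiency of a large cooperative network reaches a ceiling as the power grows. They proved this for pilot-based schemes, and for noncoherent schemes whose input is a fixed distribution scaled by $\sqrt P$. Such inputs need not approach capacity: a finite network has unbounded capacity at high power, and good inputs may use widely different power levels [4]. Villacrés and Koch [5] allowed the input distribution to change with $P$, but assumed that the nodes do not cooperate and all use the same distribution. To our knowledge, it has remained open whether the ceiling binds arbitrary cooperative schemes.

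The second setting is the ad hoc network. Multihop transmission among $n$ nodes gives a total throughput of order $\sqrt n$ [6]. Özgür, Lévêque and Tse [7] showed that hierarchical cooperation gives almost linear throughput in dense networks when the channels are known. Earlier sublinear converses rest on a shortage of received power [8], [9], or on electromagnetic constraints [10]. We know of no scaling law for the case in which power is plentiful but the channels must be learned.

One motivation for our work is the cost of channel estimation analyzed by Huh, Tulino and Caire [1]. They group statistically equivalent antennas, so that the channel has a block-constant variance profile. They express performance through zero-forcing gains, and they balance the number of coordinated antennas against the coherence length. For their training scheme, a cluster's rate peaks at about $T/2$ antennas. Similar ingredients appear in our converse for all schemes. We extract block-constant components from the true channel, and apply the zero-forcing gain to the successive *input* vectors. It then measures the channel uncertainty that no training can remove.

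We obtain the following results. 1) The capacity of a large network MIMO system is determined within a constant per antenna, and it is bounded in $P$. 2) Without reciprocity, saturation holds in any geometry in which neighboring receivers have comparable gains. 3) The capacity of an interference-limited ad hoc network is $\sqrt{n\min\{n,T\}}$, up to subpolynomial factors.

Several tools come from earlier work. Lemmas 1 and 2 are forms of the Gaussian conditioning technique of [11]. Our use of Lemma 2 extends the observation of [12] that more than $T$ identically distributed transmit antennas are useless. Describing a covariance and then the data is the two-part coding idea of [13]. The pathloss expansion in Appendix C follows the fast multipole method [14]. The achievability proofs use the mutual information bound of [15], the pilot-based matched filter of [16], and the architectures of [7], [17].

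Section II sets up the model and the basic lemmas. Section III treats network MIMO, Section IV treats ad hoc networks, and Section V concludes. The longer proofs are in the appendices.

## II. FINITE DIMENSIONAL SYSTEM

### A. System Setup

Logarithms are natural. A *standard Gaussian* vector or matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. The positive constants $c,C$ may change from line to line. They depend only on the model parameters $d,\alpha,\kappa$ introduced below.

In each fading block the receive antennas observe

$$\mathbf y_t=\mathbf H\mathbf x_t+\mathbf z_t,\qquad t=1,\ldots,T. \tag{1}$$

The noise is standard Gaussian. The entries $h_{m,k}\sim\mathcal{CN}(0,g_{m,k})$ of $\mathbf H$ are independent and are redrawn independently in every block. The gains $g_{m,k}$ are known to everyone, and $\mathbf H$ to no one. Collecting the $T$ columns, we write $\mathbf Y=\mathbf H\mathbf X+\mathbf Z$, and we denote row $m$ of $\mathbf Y$ by $\mathbf Y_m$.

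All transmit antennas cooperate, and so do all receive antennas. Both sides may share randomness independent of the message $W$ and of the channel. We consider two systems.

* In the *one-way system*, $\mathbf x_t$ is any function of $W$, the shared randomness and all earlier outputs. This includes every form of causal channel state feedback.
* In the *two-way system*, the receive antennas also send a vector $\mathbf x'_t$ of unlimited power, which may depend on their earlier outputs and the shared randomness. The transmitters observe $\mathbf y'_t=\mathbf H^{\mathsf T}\mathbf x'_t+\mathbf z'_t$ and may use it in later inputs. This includes training by reciprocity.

Let $\mathcal F$ comprise $W$, the shared randomness and all signals of earlier blocks. Define

$$\mathcal I=h(\mathbf Y)-h(\mathbf Y|\mathcal F),\qquad \mathcal E=\mathbb E\|\mathbf X\|_F^2. \tag{2}$$

By Fano's inequality and the chain rule, an achievable rate is at most the long-run average of $\mathcal I/T$ over the blocks. Our bounds are concave and increasing in the input energy, so we may replace that energy by its time average.

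### B. Zero-Forcing Gains and Residual Uncertainty

We call a sequence of observations *adaptive* if each is chosen as a function of the earlier ones and of auxiliary randomness independent of the observed object. Conditioning on the past always includes this randomness.

*Lemma 1:* Let $r$ linear functionals $\mathbf a_i^{\mathsf H}\mathbf g$ of a standard Gaussian vector $\mathbf g$ be observed adaptively. Let $\boldsymbol\Pi$ be the projection onto the span of the $\mathbf a_i$. Given the observations, $\boldsymbol\Pi\mathbf g$ is known and $(\mathbf I-\boldsymbol\Pi)\mathbf g\sim\mathcal{CN}(\mathbf 0,\mathbf I-\boldsymbol\Pi)$. Moreover, $\mathbb E\|\boldsymbol\Pi\mathbf g\|^2\le r$.

For vectors $\mathbf u_1,\ldots,\mathbf u_T$ with Gram matrix $\mathbf A$, the *zero-forcing gain* of $\mathbf u_t$ against its predecessors is

$$\Lambda_t=\operatorname{dist}^2\big(\mathbf u_t,\operatorname{span}\{\mathbf u_s:s<t\}\big)=\min\{\mathbf c^{\mathsf H}\mathbf A\mathbf c:\ c_t=1,\ c_s=0\text{ for }s>t\}. \tag{3}$$

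This is the quantity in [1, eq. (11)], with time slots in place of users. It is increasing in $\mathbf A$ in the positive semidefinite order, and $\prod_t\Lambda_t=\det\mathbf A$.

*Lemma 2:* Let $\mathbf G$ be a standard Gaussian matrix. At time $t$, vectors $\mathbf u_t,\mathbf v_t$ are chosen adaptively, and first $\mathbf v_t^{\mathsf H}\mathbf G$ and then $\mathbf G\mathbf u_t$ are observed. Let $\mathbf P_t$ be the projection onto $\operatorname{span}\{\mathbf v_s:s\le t\}$.

a) Given everything observed before it, $\mathbf G\mathbf u_t$ is Gaussian with covariance $\Lambda_t(\mathbf I-\mathbf P_t)$.

b) On an enlarged probability space there are standard Gaussian vectors $\boldsymbol\xi_t$ such that

$$\mathbf G\mathbf u_t\in\operatorname{span}\{\boldsymbol\xi_s,\mathbf v_s:s\le t\}. \tag{4}$$

Each $\boldsymbol\xi_t$ is jointly independent of the auxiliary randomness, the earlier $\boldsymbol\xi_s$, and everything observed before $\mathbf G\mathbf u_t$.

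Both statements hold for several independent matrices observed together. Their new observations are conditionally independent.

### C. The Cost of Describing a Covariance

*Lemma 3:* A random vector $\mathbf y\in\mathbb C^D$ satisfies $h(\mathbf y)\le D\log\big(\pi e(\mathbb E\|\mathbf y\|)^2/D\big)+1$. In particular, if $\mathbf y=\mathbf s+\mathbf z$ with $\mathbf z$ standard Gaussian, then

$$h(\mathbf y)-h(\mathbf z)\le 2D\log\big(1+\mathbb E\|\mathbf s\|/\sqrt D\big)+1. \tag{5}$$

The next lemma is the source of saturation. A slowly varying family of covariances is cheap to describe, and its dynamic range is paid for only once.

*Lemma 4:* Let $\mathbf B_1,\ldots,\mathbf B_J\succeq\mathbf I$ be random $T\times T$ Hermitian matrices, and let $\lambda\ge2$. Suppose that each $j\ge2$ has a fixed index $j'<j$ with $\lambda^{-1}\mathbf B_{j'}\preceq\mathbf B_j\preceq\lambda\mathbf B_{j'}$. Then there is a discrete random variable $U$ that determines matrices $\widehat{\mathbf B}_j$ with $\mathbf B_j\preceq\widehat{\mathbf B}_j\preceq2\mathbf B_j$, and

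$$H(U)\le C_0T^2\big(J\log\lambda+\log(1+\mathbb E\|\mathbf B_1\|)\big), \tag{6}$$

where $C_0$ is an absolute constant.

*Lemma 5:* In the one-way system, let $\mathbf D_m=\operatorname{diag}_k(g_{m,k})$ and $\mathbf B_m=\mathbf I+\mathbf X^{\mathsf H}\mathbf D_m\mathbf X$. If a discrete variable $U$ determines matrices with $\mathbf B_m\preceq\widehat{\mathbf B}_m\preceq\lambda_m\mathbf B_m$, then

$$\mathcal I\le H(U)+T\sum_m\log\lambda_m. \tag{7}$$

Lemmas 1–5 are proved in Appendix A.

## III. LARGE SYSTEM LIMIT OF NETWORK MIMO

### A. Power-Law Pathloss

Let the sites be $\{1,\ldots,L\}^d$, with $L$ a power of two. Each site has $M$ transmit and $M$ receive antennas, so each side has $N=ML^d$ antennas. For $\alpha>d$ and $\kappa\ge1$, assume that

$$\kappa^{-1}(1+|m-k|)^{-\alpha}\le g_{m,k}\le\kappa(1+|m-k|)^{-\alpha}, \tag{8}$$

where $|m-k|$ is the $\ell^\infty$ distance between the sites of the two antennas. The factor $\kappa$ allows for irregular positions within a cell and for bounded shadowing.

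Let $\mathsf C_{\rm full}$ be the capacity of the two-way system under the total average power constraint $L^dP$. Let $\mathsf C_{\rm up}$ be the sum capacity of the ordinary uplink, in which each transmit antenna is a separate user with power $P/M$ and no feedback. Put

$$\Psi=\min\Big\{\log(1+P),\ \Big(\frac\alpha d-1\Big)\log^+\frac TM\Big\}. \tag{9}$$

*Theorem 1:* For all $L,M,T$ and $P$,

$$N(\Psi-C)\ \le\ \mathsf C_{\rm up}\ \le\ \mathsf C_{\rm full}\ \le\ N(\Psi+C)+CT\log(2+TL^dP). \tag{10}$$

*Proof:* Given in Appendix B. ∎

*Corollary 1:* As $L\to\infty$, every limit point of $\mathsf C_{\rm full}/N$ and of $\mathsf C_{\rm up}/N$ lies within $C$ of $\Psi$. In particular,

$$\sup_{P>0}\ \limsup_{L\to\infty}\frac{\mathsf C_{\rm full}}N=\Big(\frac\alpha d-1\Big)\log^+\frac TM+O(1). \tag{11}$$

This answers the question left by [3]. The upper bound also applies to the downlink, under any training, feedback and precoding scheme. The ceiling is governed by the ratio $M/T$, which plays the role of the parameter $\tau$ in [1].

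*Remark 1:* The last term of (10) accounts for the unbounded growth of a finite network's capacity [4], [18]. Its pre-log is $O(T)$ for the entire network. The ceiling therefore already holds at finite size whenever $T\log(2+TL^dP)\le N$.

*Example 1:* For a planar network with $\alpha=4$ and $M=1$, the capacity per antenna is $\log\min\{1+P,T\}+O(1)$. Raising the power beyond $P=T$ gains only a bounded amount.

### B. Arbitrary Geometry

Saturation does not depend on the power law.

*Theorem 2:* Consider a one-way system with $N$ receive antennas, gains $g_{m,k}\le1$ and total power $P_{\rm sum}$. Suppose that every receive antenna $m\ge2$ has an earlier antenna $m'$ with $\lambda^{-1}g_{m',k}\le g_{m,k}\le\lambda g_{m',k}$ for all $k$, where $\lambda\ge2$. Then the capacity is at most

$$C_1T\big(N\log\lambda+\log(2+TP_{\rm sum})\big),$$

where $C_1$ is an absolute constant.

*Proof:* The matrices $\mathbf B_m$ of Lemma 5 satisfy the hypothesis of Lemma 4, and $\mathbb E\|\mathbf B_1\|\le1+\mathcal E$. Insert (6) into (7) with $\lambda_m=2$, and divide by $T$. ∎

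For a lattice with exponential absorption in addition to power-law pathloss, $\lambda$ is independent of the network size. The large-system capacity per antenna is then again bounded in the power.

## IV. CAPACITY SCALING OF AD HOC NETWORKS

Place $n$ single-antenna nodes on the grid $\{1,\ldots,\sqrt n\}^2$, where $n\ge16$ is a power of four. Node $v$ receives $\sum_{u\ne v}h_{v,u}x_{u,t}+z_{v,t}$. Here $h_{v,u}\sim\mathcal{CN}(0,|v-u|^{-\alpha})$, the distance is Euclidean, and $\alpha>2$. The fading is constant over blocks of length $T$ and unknown to the nodes. In the *independent model*, all coefficients are independent. In the *reciprocal model*, $h_{u,v}=h_{v,u}$ and distinct pairs are independent.

Nodes are full duplex, have average power $P\ge1$, and may use any causal strategy. A permutation assigns a destination to each node. Let $\mathsf C_{\rm ad}$ be $n$ times the largest common rate, and put $T_0=\min\{T,n\}$.

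### A. Converse

*Theorem 3:* Suppose that at least $n/5$ messages go from the left half of the grid to the right half.

a) In the independent model, $\mathsf C_{\rm ad}\le C\big(\sqrt{nT_0}+T_0\log(nP)\big)$.

b) In both models, $\mathsf C_{\rm ad}\le C\sqrt{nT_0}\,\log^2(nP)$.

*Proof:* Given in Appendix C. ∎

A uniformly random permutation meets the hypothesis with probability tending to one. Indeed, the number of such messages is hypergeometric, with mean $n/4$ and variance $O(n)$.

### B. Achievability with Explicit Training

*Theorem 4:* If $T\ge2$ and $P\ge T_0^{\alpha/2-1}$, then in both models and for every permutation,

$$\mathsf C_{\rm ad}\ge\sqrt{nT_0}\,\exp\big(-C\sqrt{\log T_0}\big).$$

*Proof:* Given in Appendix D. ∎

The scheme uses hierarchical cooperation within clusters of order $T_0$ nodes, and multihop transmission between clusters.

*Corollary 2:* For a random permutation, the following hold with probability tending to one.

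a) If $T=\lceil n^\beta\rceil$ with $\beta>0$ and $T_0^{\alpha/2-1}\le P\le n^{O(1)}$, then in both models

$$\frac{\log\mathsf C_{\rm ad}}{\log n}\to\frac{1+\min\{\beta,1\}}2.$$

b) If $T\ge2$ is fixed and $T^{\alpha/2-1}\le P\le e^{\sqrt n}$, then $\mathsf C_{\rm ad}=\Theta(\sqrt n)$ in the independent model.

A dense network, with fixed area and fixed power per node, corresponds after rescaling to $P$ of order $n^{\alpha/2}$. Both parts cover it. For a fixed coherence length, the square-root law of [6] is thus an information-theoretic limit in the regime where known channels permit almost linear throughput.

## V. CONCLUSIONS

The balance between cluster size and coherence length found in [1] limits every communication scheme. In network MIMO it caps the capacity per antenna at $(\alpha/d-1)\log^+(T/M)+O(1)$. In ad hoc networks it limits the throughput to about $\sqrt{nT}$.

Some gaps remain. We have not determined the additive constant in Theorem 1. Its lower bound uses joint reception, and we do not prove a matching downlink scheme. For growing $T$, Theorems 3 and 4 differ by a subpolynomial factor, and Theorem 3 uses the smoothness of the pathloss function. All results concern block fading.

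## APPENDIX A
## PROOFS OF LEMMAS 1–5

*Proof of Lemma 1:* Use induction on $r$. If $\mathbf a_r$ lies in the earlier span, nothing new is observed. Otherwise, the observation reveals $\mathbf e^{\mathsf H}\mathbf g$, where the unit vector $\mathbf e$ is determined by the past and is orthogonal to the earlier span. Given the past, this coordinate is $\mathcal{CN}(0,1)$ and independent of the remaining unobserved part. It adds one to the expected squared norm of the projection. ∎

*Proof of Lemma 2:* Let $\mathbf P'$ be the projection onto $\operatorname{span}\{\mathbf u_s:s<t\}$. By Lemma 1, just before $\mathbf G\mathbf u_t$ is observed, the unknown part of $\mathbf G$ is $(\mathbf I-\mathbf P_t)\mathbf G(\mathbf I-\mathbf P')$. It is standard Gaussian on the corresponding subspace of matrices.

Write $\mathbf u_t=\mathbf P'\mathbf u_t+\sqrt{\Lambda_t}\,\mathbf e$, with $\mathbf e$ a unit vector. Then

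$$\mathbf G\mathbf u_t=\mathbf G\mathbf P'\mathbf u_t+\sqrt{\Lambda_t}\,\mathbf P_t\mathbf G\mathbf e+\sqrt{\Lambda_t}\,(\mathbf I-\mathbf P_t)\mathbf G\mathbf e .$$

The first two terms are known, which proves a).

Take a fresh standard Gaussian vector $\boldsymbol\xi'$ and set $\boldsymbol\xi_t=(\mathbf I-\mathbf P_t)\mathbf G\mathbf e+\mathbf P_t\boldsymbol\xi'$. If $\Lambda_t=0$, set $\boldsymbol\xi_t=\boldsymbol\xi'$ instead. Given the past, $\boldsymbol\xi_t$ is standard Gaussian, so it is independent of the past. The last term of the display equals $\sqrt{\Lambda_t}(\mathbf I-\mathbf P_t)\boldsymbol\xi_t$, and (4) follows by induction. For several matrices, apply Lemma 1 to all their entries together. ∎

*Proof of Lemma 3:* We have $\int_{\mathbb C^D}e^{-b\|\mathbf y\|}d\mathbf y=\pi^D(2D)!/(D!\,b^{2D})$. Stirling's bounds give $(2D)!/D!\le\sqrt2\,(4D/e)^D$. Bound $h(\mathbf y)$ by the cross-entropy with the normalized density, taking $b=2D/\mathbb E\|\mathbf y\|$. For (5), use $\mathbb E\|\mathbf z\|\le\sqrt D$. ∎

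*Proof of Lemma 4:* Hermitian matrices form a real space of dimension $T^2$. By the usual volume argument, an operator-norm ball of radius $a$ has a $\delta$-net of size at most

$$(1+2a/\delta)^{T^2}. \tag{12}$$

Suppose that $\mathbf A\succ0$ is known and $a^{-1}\mathbf A\preceq\mathbf B\preceq a\mathbf A$. Choose a net point $\mathbf N$ within $\delta=1/(2a)$ of $\mathbf A^{-1/2}\mathbf B\mathbf A^{-1/2}$. Then $\widehat{\mathbf B}=\mathbf A^{1/2}(\mathbf N+\delta\mathbf I)\mathbf A^{1/2}$ lies between $\mathbf B$ and $2\mathbf B$. Its index costs at most $T^2\log(5a^2)$ nats.

For $\mathbf B_1$, take $\mathbf A=\mathbf I$ and $a=\lceil\|\mathbf B_1\|\rceil$, and describe the integer $a$ first. Its entropy is at most $\log(e\,\mathbb Ea)$. For $j\ge2$, take $\mathbf A=\widehat{\mathbf B}_{j'}$ and $a=2\lambda$. Summing the costs and applying Jensen's inequality gives (6). ∎

*Proof of Lemma 5:* Write $\mathbf Y_m=\mathbf g_m\mathbf S_m$. The standard Gaussian row $\mathbf g_m$ holds the normalized fading and the noise of antenna $m$, and $\mathbf S_m$ stacks $\mathbf D_m^{1/2}\mathbf X$ on top of $\mathbf I_T$. The columns of $\mathbf S_m$ are chosen adaptively and have Gram matrix $\mathbf B_m$. Lemma 2a with $\mathbf v_t=\mathbf 0$, together with the chain rule, gives

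$$h(\mathbf Y|\mathcal F)=\sum_m\mathbb E\log\det(\pi e\mathbf B_m).$$

The quantity $\mathbf Y_m\mathbf B_m^{-1}\mathbf Y_m^{\mathsf H}$ is the squared norm of the observed projection of $\mathbf g_m$. By Lemma 1, its mean is at most $T$. Hence $\mathbb E\|\mathbf Y_m\widehat{\mathbf B}_m^{-1/2}\|^2\le T$, and the Gaussian entropy bound gives $h(\mathbf Y_m|U)\le\mathbb E\log\det(\pi e\widehat{\mathbf B}_m)$. Finally, $h(\mathbf Y)\le H(U)+\sum_mh(\mathbf Y_m|U)$. ∎

## APPENDIX B
## PROOF OF THEOREM 1

The input may depend on the fading, so we first need a bound that holds for all inputs at once.

*Lemma 6:* Let $\mathbf F$ be a $K\times K'$ matrix of independent, centered, circular Gaussian entries whose variances sum to at most $\sigma^2$ in each column. There is a function $\nu$ of $\mathbf F$, with $\mathbb E\nu^2\le C\sigma^2(K+K')$, such that for every matrix $\mathbf V$,

$$\sum_m\|(\mathbf F\mathbf V)_m\|\le\nu\|\m V\|_F .$$

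*Proof:* Let $\nu_0$ be the maximum of $\|\mathbf F^{\mathsf H}\mathbf s\|$ over $\mathbf s\in\{\pm1,\pm i\}^K$. For each $\mathbf s$, we have $\mathbb E\exp(\|\mathbf F^{\mathsf H}\mathbf s\|^2/2\sigma^2)\le2^{K'}$. Hence $\mathbb E\nu_0^2\le2\sigma^2\log(4^K2^{K'})$.

Every vector $\mathbf v$ satisfies $\|\mathbf F\mathbf v\|_1\le\sqrt2\,\nu_0\|\mathbf v\|$. Put $\mathbf v=\mathbf V\mathbf w$ and average over an independent standard Gaussian $\mathbf w$. The left side becomes $(\sqrt\pi/2)\sum_m\|(\mathbf F\mathbf V)_m\|$, and the right side is at most $\sqrt2\,\nu_0\|\mathbf V\|_F$. ∎

Since $\alpha>d$, the gains in (8) sum to at most $CM$ in each column.

*1) The power-limited bound:* Lemma 6 and the Cauchy–Schwarz inequality give $\mathbb E\|\mathbf H\mathbf x_t\|_1\le C(MN\,\mathbb E\|\mathbf x_t\|^2)^{1/2}$. The time average of the right side is at most $CN\sqrt P$. Apply (5) to each coordinate of $\mathbf y_t$, and use $h(\mathbf Y|\mathcal F)\ge h(\mathbf Z)$ and Jensen's inequality. This gives

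$$\mathsf C_{\rm full}\le N\big(\log(1+P)+C\big). \tag{13}$$

*2) Clusters:* Let $R$ be the smallest power of two such that $N_0=MR^d\ge T$. If $R>L$, then $N<T$ and (13) already implies the upper bound in (10). We therefore assume $L=2^{\bar j}R$ with $\bar j\ge0$.

For $0\le j\le\bar j$, partition the sites into dyadic cubes of side $2^jR$, called cubes of level $j$. There are $J_j=2^{-jd}N/N_0$ of them, so $T^2J_0\le NT$. For a cube $Q$ of level $j$, define

$$\gamma_Q(k)=\big(2^jR+\operatorname{dist}(k,Q)\big)^{-\alpha},\qquad \boldsymbol\Gamma_Q=\operatorname{diag}_k\gamma_Q(k),\qquad \mathbf B_Q=\mathbf I+\mathbf X^{\mathsf H}\boldsymbol\Gamma_Q\mathbf X.$$

The triangle inequality gives three facts.

(i) If $m\in Q$, then $g_{m,k}\ge\gamma_Q(k)/\kappa$.

(ii) If $Q,Q'$ are adjacent cubes of level $0$, then $\mathbf B_Q\preceq2^\alpha\mathbf B_{Q'}$.

(iii) If a level-$0$ cube $Q$ lies in a level-$j$ cube $Q'$, then $\mathbf B_{Q'}\succeq2^{-j\alpha}\mathbf B_Q$.

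Put $\Delta=N_0\sum_Q\mathbb E\log\det\mathbf B_Q$, where the sum is over level $0$. This term will cancel between the two entropies in (2).

*3) Upper bound on $h(\mathbf Y)$:* By (ii), Lemma 4 applies along a spanning tree of the level-$0$ cubes. It provides $U$ and matrices $\widehat{\mathbf B}_Q$ with

$$H(U)\le CNT+CT^2\log(2+\mathcal E).$$

For $m\in Q$, let $\widetilde{\mathbf Y}_m=\mathbf Y_m\widehat{\mathbf B}_Q^{-1/2}$. We claim that

$$\sum_m\mathbb E\|\widetilde{\mathbf Y}_m\|\le CN\sqrt{TR^{\alpha-d}}. \tag{14}$$

Split $\mathbf Y_m$ into the noise, the *near* signal from antennas with $\operatorname{dist}(k,Q)\le R$, and the remaining *far* signal. Since $\widehat{\mathbf B}_Q\succeq\mathbf I$, the noise contributes at most $N\sqrt T$.

There are at most $3^dN_0$ near antennas, and each has $\gamma_Q(k)\ge(2R)^{-\alpha}$. Their rows of $\mathbf X$ therefore satisfy

$$\|\mathbf X_{\rm near}\widehat{\mathbf B}_Q^{-1/2}\|_F^2\le(2R)^\alpha\operatorname{tr}\big(\widehat{\mathbf B}_Q^{-1}\mathbf X^{\mathsf H}\boldsymbol\Gamma_Q\mathbf X\big)\le(2R)^\alpha T.$$

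By Lemma 6, the near signals contribute at most $C\sqrt{MN_0R^\alpha T}=CN_0\sqrt{TR^{\alpha-d}}$ for each cube.

Write the far coefficients as $\sqrt{g_{m,k}}\,G_{m,k}$, with $G_{m,k}$ standard Gaussian. Within a block, the scheme depends on them only through $2NT$ adaptive linear functionals: the far parts of the entries of $\mathbf y_t$ and $\mathbf y'_t$. Let $\widehat{\mathbf G}$ be the projection of these variables onto the span of the functionals. Lemma 1 gives $\mathbb E\|\widehat{\mathbf G}\|_F^2\le2NT$, and replacing $G_{m,k}$ by $\widehat G_{m,k}$ leaves the far signals unchanged.

Far antennas have $g_{m,k}\le\kappa2^\alpha\gamma_Q(k)$, and $\|\boldsymbol\Gamma_Q^{1/2}\mathbf X\widehat{\mathbf B}_Q^{-1/2}\|\le1$. The far part of $\widetilde{\mathbf Y}_m$ thus has norm at most $C\|\widehat{\mathbf G}_m\|$. By Cauchy–Schwarz, these parts contribute at most $CN\sqrt T$. This proves (14).

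Now $h(\mathbf Y_m|U)\le\mathbb E\log\det\widehat{\mathbf B}_Q+h(\widetilde{\mathbf Y}_m)$. Lemma 3, Jensen's inequality and (14) yield

$$h(\mathbf Y)\le\Delta+NT\big((\alpha-d)\log R+C\big)+CT^2\log(2+\mathcal E). \tag{15}$$

*4) Lower bound on $h(\mathbf Y|\mathcal F)$:* For each cube $Q$ of each level $j$, take an independent standard Gaussian matrix $\mathbf G_Q$ with $N+T$ columns. Its rows are indexed by the receive antennas in $Q$. Let $\mathbf e_t$ be the $t$-th coordinate vector of $\mathbb C^T$, and put

$$\mathbf u_{Q,t}=(\kappa2^{j+1})^{-1/2}\begin{bmatrix}\boldsymbol\Gamma_Q^{1/2}\mathbf x_t\\ \mathbf e_t\end{bmatrix}.$$

By (i) and $\sum_j2^{-j-1}<1$, we can realize the fading and the noise as sums of independent components such that

$$\mathbf y_t=\sum_Q\mathbf G_Q\mathbf u_{Q,t}+\mathbf H^{\rm rest}\mathbf x_t+\mathbf z_t^{\rm rest}.$$

Each term of the sum is supported on its cube. The residual noise has variance at least $2^{-\bar j-1}$. The reverse link depends on $\mathbf G_Q$ only through $\mathbf v_{Q,t}^{\mathsf H}\mathbf G_Q$, where $\mathbf v_{Q,t}$ is the complex conjugate of $\mathbf x'_t$ restricted to $Q$.

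Condition on $\mathcal F$, $\mathbf H^{\rm rest}$, the reverse-link noise and the earlier residual noise. Condition also on all $\mathbf G_Q\mathbf u_{Q,s}$ with $s<t$, and all $\mathbf v_{Q,s}^{\mathsf H}\mathbf G_Q$ with $s\le t$. These data determine the earlier outputs. By Lemma 2a, $\mathbf y_t$ is then Gaussian with covariance

$$\mathbf K_t\succeq2^{-\bar j-1}\mathbf I+\sum_Q\Lambda_{Q,t}(\mathbf I_Q-\mathbf P_{Q,t}),\qquad\operatorname{rank}\mathbf P_{Q,t}\le T.$$

Here $\mathbf I_Q$ is the coordinate projection onto $Q$, and $\Lambda_{Q,t}$ is the zero-forcing gain for the Gram matrix $\mathbf B_Q/(\kappa2^{j+1})$. Conditioning reduces entropy, so $h(\mathbf Y|\mathcal F)\ge\sum_t\mathbb E\log\det(\pi e\mathbf K_t)$.

Let $\mathbf L_t=\sum_Q\Lambda_{Q,t}\mathbf I_Q$, summed over level $0$, and let $\theta=2^{-\alpha-1}$. By (iii) and (3), $\Lambda_{Q',t}\ge\theta^j\Lambda_{Q,t}$ whenever $Q\subset Q'$ have levels $0$ and $j$. Hence $\mathbf w^{\mathsf H}\mathbf K_t\mathbf w\ge\theta^j\mathbf w^{\mathsf H}\mathbf L_t\mathbf w$ for every $\mathbf w$ annihilated by all the projections $\mathbf P_{Q',t}$ of level $j$. Such vectors form a subspace of codimension at most $TJ_j$.

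By the Courant–Fischer theorem, at most $TJ_j$ eigenvalues of $\mathbf L_t^{-1/2}\mathbf K_t\mathbf L_t^{-1/2}$ are below $\theta^j$. Moreover, $\mathbf L_t\preceq\frac12(1+\|\mathbf x_t\|^2)\mathbf I$, so no eigenvalue is below $2^{-\bar j}/(1+\|\mathbf x_t\|^2)$. Summing over the eigenvalue ranges and using $J_{\bar j}=1$, we get

$$\log\det\mathbf L_t-\log\det\mathbf K_t\le T\log(1/\theta)\sum_{j<\bar j}J_j+T\log(1+\|\mathbf x_t\|^2).$$

The sum of the $J_j$ is at most $2J_0$. For level $0$, we have $\prod_t\Lambda_{Q,t}=\det(\mathbf B_Q/2\kappa)$. Summing over $t$ gives

$$h(\mathbf Y|\mathcal F)\ge\Delta-CNT-T^2\log(1+\mathcal E). \tag{16}$$

Subtract (16) from (15) and divide by $T$. Since $R^d\le2^d\max\{1,T/M\}$, the result and (13) give the upper bound in (10).

*5) Achievability:* If $P<1$ or $T<M$, then $\Psi\le\log2$ and the lower bound is trivial. Otherwise, let $P_0=\min\{P,(T/M)^{\alpha/d-1}\}$, and use i.i.d. $\mathcal{CN}(0,P_0/M)$ inputs. The sum rate $I(\mathbf X;\mathbf Y)/T$ is achievable, and as in [15],

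$$I(\mathbf X;\mathbf Y)\ge I(\mathbf X;\mathbf Y|\mathbf H)-I(\mathbf H;\mathbf Y|\mathbf X).$$

Write $\mathbf H=\mathbf H_0+\mathbf H_1$ with independent summands, where $\mathbf H_0$ is block diagonal with $M\times M$ blocks of i.i.d. $\mathcal{CN}(0,1/\kappa)$ entries. The function $\zeta\mapsto\log|\det(\mathbf H_0+\zeta\mathbf H_1)|$ is subharmonic, and the law of $\mathbf H_1$ is phase invariant. Hence $\mathbb E\log|\det\mathbf H|^2\ge\mathbb E\log|\det\mathbf H_0|^2$.

The successive zero-forcing gains of a standard Gaussian block are Gamma variables of shapes $M,\ldots,1$. A Gamma variable of shape $i$ has mean logarithm at least $\log i-1$. Therefore $\mathbb E\log|\det\mathbf H_0|^2\ge N(\log(M/\kappa)-2)$, and

$$I(\mathbf X;\mathbf Y|\mathbf H)=T\,\mathbb E\log\det\Big(\mathbf I+\frac{P_0}M\mathbf H\mathbf H^{\mathsf H}\Big)\ge NT(\log P_0-C).$$

Hadamard's and Jensen's inequalities, followed by comparison of the lattice sum with an integral, give

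$$I(\mathbf H;\mathbf Y|\mathbf X)\le\sum_{m,k}\log\Big(1+\frac{TP_0}Mg_{m,k}\Big)\le CNM\Big(\frac{TP_0}M\Big)^{d/\alpha}\le CNT.$$

Since $\log P_0\ge\Psi-\log2$, the theorem follows. ∎

## APPENDIX C
## PROOF OF THEOREM 3

*1) The cut:* Let $W$ be the collection of messages sent from left to right. Add to the shared randomness all other messages and the fading within each half. In the independent model, add also the fading from right to left. The right half can then compute its own inputs and subtract their effect.

What remains is the system (1), with gains $g_{v,u}=|v-u|^{-\alpha}\le1$ and total power at most $nP$. It is one-way in the independent model and two-way in the reciprocal model. Thus $\mathsf C_{\rm ad}$ is at most five times its capacity.

By Cauchy–Schwarz, the time average of $\mathbb E\|\mathbf H\mathbf x_t\|$ is at most $(n^3P)^{1/2}$. Inequality (5) then bounds the capacity by $Cn\log(nP)$. This proves both parts when $T>n/4$, so assume $T\le n/4$.

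*2) Patches:* For a point $v$ to the right of the cut, let $r(v)$ be its horizontal distance from the last left column. Fix $R\ge1$, and call the nodes with $r(v)<R$ the *strip*. There are at most $R\sqrt n$ of them.

For each $i\ge0$ with $2^iR\le\sqrt n/2$, tile the part of the network with $2^iR\le r<2^{i+1}R$ by squares of side $2^iR/q$. We call them patches of level $i$. Here $q$ is a large integer depending only on $\alpha$. Level $i$ has at most $C\sqrt n/(2^iR)$ patches and at most $C2^iR\sqrt n$ nodes.

Consider a patch with center $o$ and half-side $\rho$. Write its points as $v=o+\rho\mathbf s$, with $\mathbf s\in[-1,1]^2$. For a left node $u$,

$$\frac{g_{v,u}}{g_{o,u}}=\Big(1+\frac{2\rho\langle o-u,\mathbf s\rangle+\rho^2(s_1^2+s_2^2)}{|o-u|^2}\Big)^{-\alpha/2}.$$

Since $\rho\le|o-u|/(2q)$, for large $q$ this function is holomorphic and within $1/4$ of $1$ on the complex polydisc $|s_1|,|s_2|\le4$. Cauchy's estimates give

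$$g_{v,u}=g_{o,u}\Big(1+\sum_{\mathbf b\ne\mathbf 0}c_{\mathbf b}(u)\,\mathbf s^{\mathbf b}\Big),\qquad|c_{\mathbf b}(u)|\le\eta_{\mathbf b}:=4^{-1-b_1-b_2}, \tag{17}$$

where $\mathbf b$ ranges over pairs of nonnegative integers and the $c_{\mathbf b}(u)$ are real. We have $\sum_{\mathbf b\ne\mathbf 0}\eta_{\mathbf b}\le1/4$. For $p\ge1$, the terms with $\max\{b_1,b_2\}\ge p$ sum to at most $4^{-p}$.

*3) Proof of part a):* Take $R=\sqrt T$. For every center $o$, define $\mathbf B_o$ as in Lemma 5, using the gains $g_{o,u}$. The centers of touching patches have gains within a constant factor of each other, and the touching graph is connected. Lemma 4 therefore describes matrices $\widehat{\mathbf B}_o$ at a cost of

$$CT^2\big(\sqrt n/R+\log(2+\mathcal E)\big).$$

For a strip node $v$, choose a level-$0$ center $o$ within distance $CR$. The triangle inequality gives $c\,g_{o,u}\le g_{v,u}\le(CR/r(v))^\alpha g_{o,u}$. Set $\widehat{\mathbf B}_v=(CR/r(v))^\alpha\widehat{\mathbf B}_o$. Then $\log\lambda_v\le C+\alpha\log(R/r(v))$, and these terms sum to at most $CR\sqrt n$ over the strip.

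For a patch of level $i$, put $p=i+1$. By (17),

$$\widehat{\mathbf B}_o^{-1/2}\mathbf B_v\widehat{\mathbf B}_o^{-1/2}=\sum_{\mathbf b}\mathbf s^{\mathbf b}\mathbf C_{\mathbf b}.$$

The Hermitian coefficients do not depend on $v$. They satisfy $\|\mathbf C_{\mathbf 0}\|\le1$ and $\|\mathbf C_{\mathbf b}\|\le\eta_{\mathbf b}$ for $\mathbf b\ne\mathbf 0$. Describe the $p^2$ coefficients with $b_1,b_2<p$, each within $4^{-p}/p^2$. By (12), this costs at most $Cp^3T^2$ nats.

The description determines the displayed matrix within $2\cdot4^{-p}$ for every $v$ in the patch. Add $2\cdot4^{-p}\mathbf I$ to the approximation and undo the normalization. Since $\widehat{\mathbf B}_o\preceq2\mathbf B_o\preceq3\mathbf B_v$, the resulting matrix satisfies

$$\mathbf B_v\preceq\widehat{\mathbf B}_v\preceq(1+12\cdot4^{-p})\mathbf B_v.$$

Lemma 5 now gives

$$\frac{\mathcal I}T\le C\sum_{i\ge0}\Big(T(i+1)^3\frac{\sqrt n}{2^iR}+2^iR\sqrt n\,4^{-i}\Big)+CT\log(2+\mathcal E).$$

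The sum is at most $C\sqrt{nT}$, and the average of $\mathcal E$ is at most $TnP$. This proves a).

*4) Proof of part b):* It suffices to treat the two-way system. Take $p=\lceil\log_4(2n^3P)\rceil$ and $R=p\sqrt T$. Rewrite the bracket in (17) as

$$\Big(1-\sum_{\mathbf b\ne\mathbf 0}\eta_{\mathbf b}\Big)+\sum_{\mathbf b\ne\mathbf 0}\sum_{\pm}\frac{1\pm\mathbf s^{\mathbf b}}2\big(\eta_{\mathbf b}\pm c_{\mathbf b}(u)\big).$$

Every term is a nonnegative function of $v$ times a nonnegative function of $u$. Keep the terms with $b_1,b_2<p$, of which there are at most $2p^2$ per patch. The remainder lies between $0$ and $2\cdot4^{-p}$.

Variances of independent Gaussian variables add, so we may realize the channel as

$$\mathbf H=\mathbf H^{\rm strip}+\sum_{j=1}^J\mathbf A_j\mathbf G_j\mathbf A'_j+\mathbf H^{\rm rem},\qquad J\le Cp^2\sqrt n/R.$$

The summands are independent. The $\mathbf G_j$ are standard Gaussian, and $\mathbf A_j,\mathbf A'_j$ are fixed nonnegative diagonal matrices. The matrix $\mathbf H^{\rm strip}$ is supported on the strip rows. The entries of $\mathbf H^{\rm rem}$ have variance at most $1/(n^3P)$, so the time average of $\mathbb E\|\mathbf H^{\rm rem}\mathbf x_t\|$ is at most $1$.

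Apply Lemma 2b to each $\mathbf G_j$, with $\mathbf u_{j,t}=\mathbf A'_j\mathbf x_t$ and $\mathbf v_{j,t}=\mathbf A_j\overline{\mathbf x'_t}$. Give the vectors $\boldsymbol\xi_{j,t}$ to the decoder just before it receives $\mathbf y_t$. They are jointly independent of $W$ and the decoder's past. They therefore contribute nothing to the chain rule for the information about $W$.

The decoder also knows the $\mathbf v_{j,s}$ for $s\le t$, since it generates $\mathbf x'_s$. By (4), the vector $(\mathbf H-\mathbf H^{\rm rem})\mathbf x_t$ lies in a subspace known to the decoder. This subspace is spanned by the strip coordinates and by the vectors $\mathbf A_j\boldsymbol\xi_{j,s}$ and $\mathbf A_j\mathbf v_{j,s}$ of the current block. Its dimension is at most

$$R\sqrt n+2TJ\le Cp\sqrt{nT}.$$

Enlarge it to the fixed dimension $D=\min\{n/2,\lceil Cp\sqrt{nT}\rceil\}$.

Apply (5) separately to the projections of $\mathbf y_t$ onto this subspace and onto its orthogonal complement. The noise $\mathbf z_t$ is independent of $W$, $\mathbf H\mathbf x_t$ and everything the decoder knew before. Hence the conditional information that $\mathbf y_t$ carries about $W$ is at most

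$$2D\log\big(1+\mathbb E\|\mathbf H\mathbf x_t\|\big)+2\sqrt n\,\mathbb E\|\mathbf H^{\rm rem}\mathbf x_t\|+2.$$

The time average is at most $Cp\sqrt{nT}\log(nP)$. Since $p\le C\log(nP)$, part b) follows. ∎

## APPENDIX D
## PROOF OF THEOREM 4

We first build a link between two groups of nodes that needs no prior channel knowledge. Color a tiling by squares of side $\rho$ with four colors, so that squares of the same color are at distance at least $\rho$.

*Lemma 7:* Let $a\le T/2$. In each square of one color, let a group $\mathcal A$ of $a$ nodes transmit to a group $\mathcal B$ of $a$ nodes at distance at least $\rho/4$ from it. Some squares may be idle. With power $\rho^\alpha/a$, each node of $\mathcal A$ can convey $c$ nats per channel use to a decoder that obtains $C$ nats per channel use from each node of $\mathcal B$.

*Proof:* Number the nodes of each transmitting group from $1$ to $a$. In the first $a$ slots of a block, node $i$ sends the pilot $\rho^{\alpha/2}$ in slot $i$ and is otherwise silent. In the other slots, node $u$ sends $(\rho^\alpha/a)^{1/2}\epsilon_{u,t}$. The signs $\epsilon_{u,t}$ come from independent uniform random codebooks.

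Put $\beta_{v,u}=\rho^\alpha g_{v,u}$. For $v\in\mathcal B$ and $u\in\mathcal A$, we have $c\le\beta_{v,u}\le C$. Since $\alpha>2$, the sum of $\beta_{v,u}$ over all active nodes numbered $i$ is at most $C$. Given the signs, every output is therefore Gaussian with variance at most $C$.

Each receiver applies a unit-step quantizer with subtractive dither to the real and imaginary parts. The result is $\widehat y=y+e$, where the errors $e$ are independent, centered, bounded, and independent of the outputs [19]. The quantizer indices have bounded second moments, so $C$ nats per channel use suffice to describe them.

For the node $u\in\mathcal A$ numbered $i$ and a data slot $t$, form the matched-filter output

$$S=\sum_{v\in\mathcal B}\overline{\widehat y_{v,i}}\,\widehat y_{v,t}.$$

No node transmits and receives in the same block. Given the signs, the summands are therefore independent in both fading models. Each has second moment at most $C$ and mean $a^{-1/2}\sum_{u'}\beta_{v,u'}\epsilon_{u',t}$, where $u'$ ranges over the active nodes numbered $i$. It follows that $\mathbb E|S|^2\le Ca$ and $\mathbb E[S\epsilon_{u,t}]\ge c\sqrt a$.

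Let $\vartheta=\mathbb E[\epsilon_{u,t}|S]$. Pinsker's inequality and Cauchy–Schwarz give

$$I(\epsilon_{u,t};S)\ge\tfrac12\mathbb E\vartheta^2\ge\frac{|\mathbb E[S\epsilon_{u,t}]|^2}{2\,\mathbb E|S|^2}\ge c.$$

At least half of the slots carry data. Coding across independent blocks, separately for each data slot, proves the lemma. ∎

We now follow the recursion of [7]. A *$b$-square* is a square of $b$ nodes, with $b$ a power of four. Call traffic *admissible* if each node sends at most one unit and receives at most one unit in total. Let $\tau(b)$ be the number of channel uses per nat that suffice for all complete $b$-squares of any tiling to deliver any admissible internal traffic simultaneously, with average power at most $P$. Clearly $\tau(1)=0$.

Let $b_*$ be the largest power of four not exceeding $\min\{n,8T\}$. Then $b_*\ge16$ and $T_0/4\le b_*\le8T_0$. We claim that

$$\tau(b)\le C\big(\tau(a)+b/a\big)\qquad\text{whenever }16a\le b\le b_*. \tag{18}$$

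These conditions imply $a\le T/2$.

Divide each $b$-square into a $4\times4$ array of subsquares. For any source and destination, some corner subsquare neither equals nor touches the subsquare of either one. Relay the message through that corner, splitting it equally among the corner's nodes. This gives two rounds of traffic. In each round, every node has load at most $16$, and every flow joins subsquares at distance at least $\sqrt b/4$. Each round has three phases.

1. Each sender splits every flow equally among the nodes of its $a$-square. The loads are $O(1)$, so this takes time $C\tau(a)$.
2. The flows within a $b$-square are sent one at a time using Lemma 7, with $\rho=\sqrt b$. A flow of size $f$ takes time $Cf/a$. The four colors together take time $Cb/a$.
3. The receiving nodes forward their descriptions to the recipient of each flow, who lies in their $a$-square and decodes. The loads are again $O(1)$, so this takes time $C\tau(a)$.

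In phase 2, a given node transmits for $O(1)$ channel uses per unit of traffic, at power $b^{\alpha/2}/a$. Over a phase of length $b/a$, its average power is at most $Cb^{\alpha/2-1}\le CP$. Lengthening the phase by a constant factor with idle time meets the power constraint. This proves (18).

Write $b_*=4^s$. Apply (18) in $\lfloor\sqrt{s/2}\rfloor$ steps, with nearly equal ratios $b/a$ between $16$ and $e^{C\sqrt s}$. This gives

$$\tau(b_*)\le\exp\big(C\sqrt{\log T_0}\big).$$

Finally, divide the network into cells of $b_*/4$ nodes, as in the multihop architecture of [17]. Route each message first along its row of cells and then along its destination's column. At each cell, split the message equally among the cell's nodes. A cell carries at most $\sqrt{nb_*}$ messages, so each node has load $O(\sqrt{n/b_*})$.

Any two adjacent cells lie in a complete $b_*$-square of one of four shifted tilings. With pipelining, one nat per source therefore takes $C\sqrt{n/b_*}\,\tau(b_*)$ channel uses. Hence

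$$\mathsf C_{\rm ad}\ge\frac{c\sqrt{nb_*}}{\tau(b_*)}\ge\sqrt{nT_0}\,\exp\big(-C\sqrt{\log T_0}\big).$$

This proves the theorem. ∎
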